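\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Hp}{{H^{\perp}}}
\newcommand{\nut}{\widetilde{\nu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title{Covariant positive operator measures\\ without the imprimitivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

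\begin{document}
\maketitle

\section*{Introduction}

Some quantities measured on quantum systems, such as an optical phase or a point of phase space, have no spectral measure attached to them. They are described by positive operator measures, and the quantity is identified by the way its measure transforms under a symmetry group. One therefore wants the list of all positive operator measures on a homogeneous space $G/H$ that are covariant under a given representation $U$ of $G$.

The two central theorems of Toigo's thesis \cite{T}, which originate in \cite{CDTa,CDTi,CCDTV}, provide this list when
\begin{enumerate}
\item $G$ is abelian, while the closed subgroup $H$ and the unitary representation $U$ are arbitrary \cite[Theorem 2.4.3]{T};
\item $H$ is compact and $U$ is an irreducible projective representation, while $G$ need not be unimodular \cite[Theorem 3.4.2]{T}.
\end{enumerate}
Both are deduced there from the generalised imprimitivity theorem \cite{Cat,CD}. The measure is dilated to an induced representation, which then has to be decomposed.

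Our purpose is to prove both theorems directly and in the same generality, with no dilation and no induced representation. We work with the density of the measure at the base point of $G/H$, which is a positive form on a dense subspace. In the first case this form is the integral of the Fourier transform of the measure. In the second it is a weak limit of averages over shrinking neighbourhoods. In either case the remaining property in the statement (that certain maps are isometries, or that a certain operator has trace one) is read off at the end from the normalisation of the measure.

Section \ref{sec:forms} fixes the terminology. Sections \ref{sec:ab} and \ref{sec:irr} treat the two cases and are independent of each other. Each opens with an account of the earlier proofs and of what we borrow from them.

\section{Covariant positive operator measures}\label{sec:forms}

Throughout, $G$ is a locally compact second countable Hausdorff group with identity $e$, and $H$ is a closed subgroup. We write $\dot g=\pi(g)=gH$ and $a[\dot g]=\pi(ag)$. In the cases considered, $G/H$ carries an invariant measure $\mathrm{d}\dot g$. Measures are defined on the Borel $\sigma$-algebra $\BB(\cdot)$ and are finite on compact sets. Hilbert spaces are separable, and scalar products are linear in the second argument. For a sesquilinear form $Q$ we put $Q[u]=Q(u,u)$.

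A \textbf{positive operator measure} (POM) based on $G/H$ is a weakly $\sigma$-additive map $E$ from $\BB(G/H)$ to the positive operators on a Hilbert space $\HH$, with $E(G/H)=I$. For a bounded Borel function $\omega$, the weak integral $E(\omega)=\int\omega\dd E$ has norm at most $\sup|\omega|$. Given a unitary or projective unitary representation $U$ of $G$ in $\HH$, we call $E$ \textbf{covariant} if
\begin{equation*}
U(g)E(X)U(g)^*=E(g[X])\qquad\forall g\in G,\ X\in\BB(G/H).
\end{equation*}

The following standard construction will be used in both cases.

\begin{lemma}\label{lem:gen}
Let $Q$ be a positive form on a dense $U$-invariant subspace $\DD\subset\HH$. Suppose that, for each $u\in\DD$, the expression $Q[U(g)^*u]$ is a Borel function of $\dot g$ with integral $\|u\|^2$. Then exactly one POM $E$ satisfies
\begin{equation}\label{eq:gen}
\ip{u}{E(X)u}=\int_X Q[U(g)^*u]\dd\dot g\qquad\forall u\in\DD,\ X\in\BB(G/H),
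\end{equation}
and this POM is covariant.
\end{lemma}

\begin{proof}
The right hand side is a quadratic form in $u$ lying between $0$ and $\|u\|^2$. It therefore determines an operator $0\le E(X)\le I$, and $E(G/H)=I$. If $u_n\to u$, then $\ip{u_n}{E(X)u_n}\to\ip{u}{E(X)u}$ uniformly in $X$, so $\sigma$-additivity passes from $\DD$ to $\HH$. Replacing $u$ by $U(a)^*u$ turns the integrand into $Q[U(ag)^*u]$, which gives covariance.
\end{proof}

When eq.~(\ref{eq:gen}) holds, we say that $Q$ \textbf{generates} $E$.

\section{The abelian case}\label{sec:ab}

\subsection{Introduction}

In this section $G$ is abelian and $U$ is a strongly continuous unitary representation. For $H=\{e\}$, Holevo \cite{H83} described the covariant POM's by positive definite fields of forms; see \cite{FL} for a recent account of the case of spacetime translations. The theorem for general $H$ is due to Cassinelli, De Vito and Toigo \cite{CDTa}. Taking it as their starting point, Haapasalo and Pellonp\"a\"a \cite{HP} computed the density and the Fourier transform of a covariant POM. These are the form $Q_W$ and eq.~(\ref{eq:VW}) below. We go in the opposite direction, from the Fourier transform to the density and then to the theorem.

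The idea of turning the density at the base point into a scalar product is taken from the proofs of the imprimitivity theorem in \cite{Or,CD}. Those proofs use the G\aa rding domain. On vectors of compact spectral support, Fourier inversion supplies the density at once.

\subsection{Notations}

Let $\Gh$ be the dual group and $\Hp\subset\Gh$ the annihilator of $H$, regarded as the dual of $G/H$. Put $Z=\Gh/\Hp$, with quotient map $q(x)=\dot x$. For $\omega\in L^1(G/H)$ we set
\begin{equation*}
\widehat\omega(y)=\int_{G/H}y(g)\,\omega(\dot g)\dd\dot g\qquad(y\in\Hp),
\end{equation*}
and we normalise the Haar measure $\mathrm{d}y$ of $\Hp$ so that the Plancherel theorem holds. We use two more textbook facts \cite[\S31]{HR}. A complex measure on a locally compact abelian group is determined by its Fourier transform. If that transform is integrable, the measure has a continuous density, given by the inversion integral.

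As in \cite{T}, the representation is given in the diagonal form provided by the spectral theorem:
\begin{equation}\label{eq:diag}
\HH=\bigoplus_k L^2(\Gh,\rho_k;F_k),\qquad (U(g)\phi)(x)=x(g)\phi(x).
\end{equation}
Here $k$ runs over a countable set, the measures $\rho_k$ are mutually singular, and the $F_k$ are nonzero Hilbert spaces. We denote by $P_k$ the projection onto the $k$-th summand and by $\Pi(B)$ the multiplication by $\chi_B$, for $B\in\BB(\Gh)$.

Fix a finite measure $\rho$ whose null sets are the sets that are null for every $\rho_k$. Thus $\rho(B)=0$ if and only if $\Pi(B)=0$. Let $\nu$ be any measure on $Z$ equivalent to the image of $\rho$ under $q$, and define $\nut$ on $\Gh$ by
\begin{equation}\label{eq:nut}
\int_{\Gh}f\dd\nut=\int_Z\dd\nu(\dot x)\int_\Hp f(xy)\dd y\qquad(f\ge0\text{ Borel}).
\end{equation}
Finally, fix an infinite dimensional Hilbert space $\MM$.

\subsection{Characterisation of covariant POM's}

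\begin{theorem}\label{th:ab}
A $U$-covariant POM based on $G/H$ exists if and only if each $\rho_k$ has a density $\alpha_k$ with respect to $\nut$.

Suppose this is so. For each $k$, let $x\mapsto W_k(x)\in\mathcal L(F_k;\MM)$ be weakly measurable, with $W_k(x)$ isometric for $\rho_k$-almost all $x$. Then there is a covariant POM $E$ such that
\begin{equation}\label{eq:main}
\begin{split}
(P_jE(\omega)P_k\phi)(x)=\int_\Hp&\widehat\omega(y)\sqrt{\frac{\alpha_k(xy^{-1})}{\alpha_j(x)}}\\
&\times W_j(x)^*W_k(xy^{-1})(P_k\phi)(xy^{-1})\dd y
\end{split}
\end{equation}
for $\rho_j$-almost all $x$, whenever $\omega\in C_c(G/H)$, $\phi\in\HH$ and $j,k$ are indices. Every covariant POM based on $G/H$ is obtained in this way.
\end{theorem}

We prepare the proof with two lemmas. The \textbf{Fourier transform} of a POM $E$ is
\begin{equation*}
V(y)=\int_{G/H}\overline{y(g)}\dd E(\dot g)\qquad(y\in\Hp).
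\end{equation*}
It is weakly continuous, $\|V(y)\|\le1$, and $V(1)=I$ at the trivial character.

\begin{lemma}\label{lem:shift}
If $E$ is covariant, then, for all $g\in G$, $y\in\Hp$ and $B\in\BB(\Gh)$,
\begin{equation}\label{eq:shift}
U(g)V(y)U(g)^*=y(g)V(y),\qquad \Pi(B)V(y)=V(y)\Pi(By^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the covariance condition integrated against $\overline y$. It says that the complex measures $B\mapsto\ip{\phi}{\Pi(B)V(y)\psi}$ and $B\mapsto\ip{\phi}{V(y)\Pi(By^{-1})\psi}$ assign the same integral to each function $x\mapsto x(g)$. Hence they coincide.
\end{proof}

By eq.~(\ref{eq:nut}), the translations $(\lambda(y)f)(x)=f(xy^{-1})$, $y\in\Hp$, are unitary on $L^2(\Gh,\nut;\MM)$. For a compactly supported $f$ in this space, put
\begin{equation*}
f^g(x)=\overline{x(g)}f(x),\qquad Q_0[f]=\int_Z\Big\|\int_\Hp f(xy)\dd y\Big\|^2\dd\nu(\dot x).
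\end{equation*}
The form $Q_0$ is finite by the Cauchy--Schwarz inequality. These definitions and the next lemma apply equally to scalar functions.

\begin{lemma}\label{lem:planch}
For such an $f$, the number $Q_0[f^g]$ is a Borel function of $\dot g$, and
\begin{equation*}
\int_{G/H}\overline{y(g)}\,Q_0[f^g]\dd\dot g=\ip{f}{\lambda(y)f}\qquad\forall y\in\Hp.
\end{equation*}
\end{lemma}

\begin{proof}
For $\nu$-almost all $\dot x$, the function $t\mapsto f(xt)$ belongs to $L^1\cap L^2$ on $\Hp$. Put $\Phi_x(\dot g)=\int_\Hp\overline{t(g)}f(xt)\dd t$. Then $\|\Phi_x(\dot g)\|$ is a Borel function of $(\dot x,\dot g)$, and $Q_0[f^g]=\int_Z\|\Phi_x(\dot g)\|^2\dd\nu(\dot x)$. The Plancherel theorem gives
\begin{equation*}
\int_{G/H}\overline{y(g)}\,\|\Phi_x(\dot g)\|^2\dd\dot g=\int_\Hp\ip{f(xt)}{f(xty^{-1})}\dd t.
\end{equation*}
Now integrate with respect to $\nu$. The case $y=1$ justifies the exchange of the integrals for every $y$.
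\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ab}]
\emph{Step 1: the condition is necessary.} Let $E$ be covariant and $\nut(B)=0$. Then $\int_\Hp\chi_B(xy)\dd y=0$ for $\nu$-almost all $\dot x$, hence for $\rho$-almost all $x$. By Tonelli's theorem, $\rho(By^{-1})=0$ for almost all $y$. For these $y$, which are dense in $\Hp$, eq.~(\ref{eq:shift}) gives $\Pi(B)V(y)=0$. Letting $y\to1$, we get $\Pi(B)=0$. So each $\rho_k$ has a density with respect to $\nut$.

\medskip
From now on we assume that the densities $\alpha_k$ exist. Since the $\rho_k$ are mutually singular, we may take the sets $Y_k=\{\alpha_k>0\}$ to be disjoint. Multiplying the $k$-th component by $\sqrt{\alpha_k}$, we identify $\HH$ with $\bigoplus_kL^2(Y_k,\nut;F_k)$. A vector of $\HH$ is then a $\nut$-square integrable field $\phi$ on $\Gh$, with values in $F_k$ on $Y_k$ and zero outside $\bigcup_kY_k$. A family $(W_k)$ as in the statement defines an isometry $W:\HH\to L^2(\Gh,\nut;\MM)$ by $(W\phi)(x)=W(x)\phi(x)$, where $W(x)=W_k(x)$ on $Y_k$ and $W(x)=0$ elsewhere. Eq.~(\ref{eq:main}) becomes
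\begin{equation}\label{eq:main2}
(E(\omega)\phi)(x)=W(x)^*\int_\Hp\widehat\omega(y)\,(W\phi)(xy^{-1})\dd y.
\end{equation}
Let $\DD$ be the space of bounded fields with compact support. It is dense in $\HH$ and invariant under $U$ and $\Pi$.

\medskip
\emph{Step 2: each family $(W_k)$ gives a covariant POM.} Put $Q_W[\phi]=Q_0[W\phi]$ for $\phi\in\DD$. Since $WU(g)^*\phi=(W\phi)^g$, Lemmas \ref{lem:planch} and \ref{lem:gen} show that $Q_W$ generates a covariant POM $E$, with Fourier transform
\begin{equation}\label{eq:VW}
V(y)=W^*\lambda(y)W.
\end{equation}
Let $\omega\in C_c(G/H)$. If $\widehat\omega$ is integrable, Fourier inversion gives $E(\omega)=\int\widehat\omega(y)V(y)\dd y$, which is eq.~(\ref{eq:main2}). In general, apply this to $\omega_n=\omega*h_n$, where $(h_n)$ is an approximate identity in $C_c(G/H)$; the transform $\widehat\omega_n$ is integrable, being a product of two $L^2$ functions. We have $\omega_n\to\omega$ uniformly and in $L^2$. So the left hand sides of eq.~(\ref{eq:main2}) converge in $\HH$. The right hand sides converge at every $x$ for which $y\mapsto(W\phi)(xy^{-1})$ is square integrable, that is, almost everywhere. This proves eq.~(\ref{eq:main2}).

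Constant families $(W_k)$ exist because $\dim\MM=\infty$. Hence the condition of the theorem is sufficient.

\medskip
It remains to show that any covariant POM $E$ is generated by some $Q_W$.

\medskip
\emph{Step 3: a form generating $E$.} Let $\phi,\psi\in\DD$ be supported in a compact set $K$. By eq.~(\ref{eq:shift}), $\ip{\phi}{V(y)\psi}=\ip{\phi}{V(y)\Pi(Ky^{-1})\psi}$, which vanishes unless $y\in K^{-1}K$. We can therefore define
\begin{equation}\label{eq:Q}
Q(\phi,\psi)=\int_\Hp\ip{\phi}{V(y)\psi}\dd y,\qquad\text{and}\qquad|Q(\phi,\psi)|\le c_K\|\phi\|\|\psi\|,
\end{equation}
where $c_K$ is the Haar measure of $\Hp\cap K^{-1}K$. By Fourier inversion and eq.~(\ref{eq:shift}), the measure $\ip{\phi}{E(\cdot)\phi}$ has the continuous density
\begin{equation*}
\dot g\longmapsto\int_\Hp y(g)\ip{\phi}{V(y)\phi}\dd y=Q[U(g)^*\phi].
\end{equation*}
A continuous density of a positive measure is nonnegative everywhere. Hence $Q$ is positive and generates $E$.

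\medskip
\emph{Step 4: writing $Q$ as a sum of squares.} For $A\in\BB(Z)$, the projection $R(A)=\Pi(q^{-1}A)$ commutes with every $V(y)$, by eq.~(\ref{eq:shift}). It is thus symmetric with respect to $Q$. Let $\NN$ be the Hilbert space obtained from $(\DD,Q)$ by dividing out the null vectors and completing. Each $R(A)$ induces an orthogonal projection on $\NN$, which is zero if $\nu(A)=0$. The bound in eq.~(\ref{eq:Q}) shows that $\NN$ is separable and that $R$ is $\sigma$-additive on $\NN$.

Split $\NN$ into countably many orthogonal $R$-cyclic subspaces $\NN_m$, with cyclic vectors $\xi_m$. Let $\beta_m$ be the density of $\ip{\xi_m}{R(\cdot)\xi_m}_\NN$ with respect to $\nu$. The assignment $R(A)\xi_m\mapsto\chi_A\sqrt{\beta_m}$ preserves scalar products, so it extends to an isometry of $\NN_m$ into $L^2(Z,\nu)$. Composing it with the projection onto $\NN_m$, we get linear maps $J_m:\DD\to L^2(Z,\nu)$ with
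\begin{equation}\label{eq:J}
Q[\phi]=\sum_m\|J_m\phi\|^2,\qquad J_mR(A)\phi=\chi_AJ_m\phi.
\end{equation}

If $\phi$ is supported in $K$, then $J_m\phi$ vanishes outside $q(K)$, so that
\begin{equation*}
\int_Z|J_m\phi|\dd\nu\le\big(c_K\,\nu(q(K))\big)^{1/2}\|\phi\|.
\end{equation*}
Apply the Riesz lemma in each space $\Pi(K)\HH$, with $K$ running through an exhaustion of $\Gh$. By uniqueness, the representing vectors fit together into a locally square integrable field $w_m$ such that
\begin{equation*}
\int_ZJ_m\phi\dd\nu=\int_{\Gh}\phi_m\dd\nut\quad\forall\phi\in\DD,\qquad\text{where }\phi_m(x):=\ip{w_m(x)}{\phi(x)}.
\end{equation*}
Each $\phi_m$ is square integrable with compact support. Replacing $\phi$ by $R(A)\phi$, with $A$ arbitrary, and using eq.~(\ref{eq:nut}), we find $(J_m\phi)(\dot x)=\int_\Hp\phi_m(xy)\dd y$ for $\nu$-almost all $\dot x$. Eq.~(\ref{eq:J}) now reads
\begin{equation}\label{eq:sum}
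Q[\phi]=\sum_mQ_0[\phi_m]\qquad\forall\phi\in\DD.
\end{equation}

\medskip
\emph{Step 5: normalisation.} Write eq.~(\ref{eq:sum}) for $U(g)^*\phi$, note that $(U(g)^*\phi)_m=(\phi_m)^g$, and integrate over $G/H$. Since $E(G/H)=I$, Lemma \ref{lem:planch} gives
\begin{equation*}
\|\phi\|^2=\int_{\Gh}\sum_m|\ip{w_m(x)}{\phi(x)}|^2\dd\nut(x).
\end{equation*}
Take $\phi=\chi_Bv$, where $B\subset Y_k$ is any relatively compact Borel set and $v$ lies in a countable dense $(\mathbb Q+i\mathbb Q)$-subspace of $F_k$. For $x\in Y_k$ outside a single null set, we obtain $\sum_m|\ip{w_m(x)}{v}|^2=\|v\|^2$ for all these $v$. Fix an orthonormal sequence $(e_m)$ in $\MM$. For such $x$, the map
\begin{equation*}
W_k(x)v=\sum_m\ip{w_m(x)}{v}e_m
\end{equation*}
extends by continuity to an isometry of $F_k$ into $\MM$, still given by the same formula. Put $W_k(x)=0$ for all other $x$. The maps $W_k$ are weakly measurable, and $W\phi=\sum_m\phi_me_m$. Thus eq.~(\ref{eq:sum}) says that $Q=Q_W$, and $E$ is the POM of Step 2.
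\end{proof}

\subsection{An example: phase observables}

Let $G$ be the circle group, $H=\{1\}$ and $\HH=\bigoplus_kF_k$, with $U(z)=z^k$ on $F_k$. Then $Z$ is a point, and Step 4 only chooses an orthonormal basis of $\NN$. Since $V(n)$ maps $F_k$ into $F_{k+n}$, the form $Q=\sum_n\ip{\cdot}{V(n)\,\cdot}$ agrees with the scalar product on each $F_k$. The isometries of the theorem are the natural maps $F_k\to\NN$, followed by an embedding of $\NN$ into $\MM$.

\section{The case of an irreducible representation}\label{sec:irr}

\subsection{Introduction}

In this section $G$ is arbitrary, $H$ is compact, and $U$ is an irreducible projective unitary representation. We fix a left Haar measure $\mathrm{d}g$, with modular function $\Delta$, and write $|S|$ for the measure of $S\subset G$. The measure $\mathrm{d}\dot g$ is the image of $\mathrm{d}g$ under $\pi$.

For unimodular groups the classification goes back to Holevo \cite{H82}, and for phase space also to Werner \cite{W}. The general proof in \cite{CDTi,CCDTV,T} applies the imprimitivity theorem for $H=\{e\}$ and then lifts POM's from $G/H$ to $G$. For Weyl operators there is a short proof from the quantum Bochner theorem \cite{DW} (see the discussion in \cite{FG}), which relies on the abelian structure of phase space.

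The work closest to ours is that of Kiukas \cite{K}, who extends \cite{W,KLY} to nonunimodular groups, with $H=\{e\}$, and avoids the imprimitivity theorem. He shows that $C^{-1}E(\cdot)C^{-1}$, with $C$ as below, is a trace class valued vector measure. He then differentiates it by the Radon--Nikod\'ym property of the trace class, and proves that the derivative agrees almost everywhere with the orbit of a single operator.

We keep these operators, together with the averaging argument for square-integrability \cite[Proposition 1]{K}, which corresponds to $\omega=1$ in eq.~(\ref{eq:avg}). The vector measure theory is replaced by one weak limit of contractions along an approximate identity. This device is familiar from Wendel's description of the multipliers of $L^1(G)$ \cite{We}.

Recall that $U$ lifts to a strongly continuous unitary representation of a central extension of $G$ by the circle \cite{V}. In particular, $g\mapsto U(g)TU(g)^*$ is weakly continuous for each bounded $T$. The multiplier cancels in all the formulas below. We call $U$ \textbf{square-integrable} if $0<\int_G|\ip{U(g)w}{w}|^2\dd g<\infty$ for some $w\in\HH$.

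The operator $C$ in the statement of the classification is defined by the orthogonality relations of Duflo and Moore \cite[Theorem 3]{DM}. Applied to the central extension, they read as follows (see \cite[\S2]{K}).

\begin{proposition}[Duflo, Moore]\label{prop:DM}
If $U$ is square-integrable, there is a positive injective selfadjoint operator $C$, with $U$-invariant domain, such that
\begin{gather}
U(g)C=\Delta(g)^{-1/2}CU(g)\qquad\forall g\in G,\label{eq:DM1}\\
\int_G|\ip{U(g)w}{u}|^2\dd g=\|C^{-1}w\|^2\|u\|^2\qquad\forall w\in\ran C,\ u\in\HH.\label{eq:DM2}
\end{gather}
If $w\notin\ran C$ and $u\ne0$, the integral is infinite.
\end{proposition}

The operator $C^2$ is the \textbf{formal degree} of $U$. The range of $C$ is dense. Since $\Delta=1$ on the compact group $H$, the operator $C$ commutes with $U(h)$ for all $h\in H$.

\subsection{Characterisation of $E$ for $H$ compact}

\begin{theorem}\label{th:irr}
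A $U$-covariant POM based on $G/H$ exists if and only if $U$ is square-integrable.

Suppose this is so. Then the formula
\begin{equation}\label{eq:ET}
\ip{u}{E_T(X)v}=\int_X\ip{CU(g)^*u}{TCU(g)^*v}\dd\dot g,
\end{equation}
where $u,v\in\dom C$ and $X\in\BB(G/H)$, defines a bijection $T\mapsto E_T$ from the positive trace one operators commuting with all $U(h)$, $h\in H$, onto the covariant POM's based on $G/H$.
\end{theorem}

Eq.~(\ref{eq:ET}) says that $E_T$ is generated by the form $Q_T[u]=\ip{Cu}{TCu}$ on $\dom C$. We first compute the total mass of this density, without assuming that $T$ has finite trace.

\begin{lemma}\label{lem:trace}
Let $U$ be square-integrable, $T$ bounded and positive, and $0\ne u\in\dom C$. The function $g\mapsto Q_T[U(g)^*u]$ is continuous and at most $\Delta(g)^{-1}\|T\|\|Cu\|^2$, and
\begin{equation}\label{eq:trace}
\int_GQ_T[U(g)^*u]\dd g=\|u\|^2\tr T\in[0,\infty].
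\end{equation}
\end{lemma}

\begin{proof}
By eq.~(\ref{eq:DM1}), the function equals $\Delta(g)^{-1}\ip{Cu}{U(g)TU(g)^*Cu}$. This gives the first two claims. Let $(e_i)$ be an orthonormal basis of $\HH$. After the substitution $g\to g^{-1}$, the integral becomes
\begin{equation*}
\sum_i\int_G\big|\big\langle U(g)Cu,T^{1/2}e_i\big\rangle\big|^2\dd g=\|u\|^2\sum_i\|T^{1/2}e_i\|^2,
\end{equation*}
by eq.~(\ref{eq:DM2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:irr}]
Let $U$ be square-integrable and $T$ as in the statement. As $C$ and $T$ commute with $U(H)$, the number $Q_T[U(g)^*u]$ depends only on $\dot g$. By Lemmas \ref{lem:trace} and \ref{lem:gen}, $Q_T$ generates a covariant POM $E_T$. The measure $\ip{u}{E_T(\cdot)u}$ determines its continuous density, whose value at $\dot e$ is $\ip{Cu}{TCu}$. Since $\ran C$ is dense, $E_T$ determines $T$.

Conversely, let $E$ be a covariant POM. Choose a decreasing base $(O_n)$ of compact symmetric neighbourhoods of $e$, and put
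\begin{equation*}
S_n=HO_nH,\qquad A_n=|S_n|^{-1}E(\pi(S_n)).
\end{equation*}
The set $\pi(S_n)$ is $H$-invariant, so $A_n$ commutes with $U(H)$. Since $S_n=S_nH=S_n^{-1}$, we have $\dot a\in g[\pi(S_n)]$ if and only if $g\in aS_n$. For $u\in\HH$ and a bounded continuous $\omega\ge0$ on $G/H$, covariance and Tonelli's theorem therefore give
\begin{equation}\label{eq:avg}
\int_G\omega(\dot g)\ip{U(g)^*u}{A_nU(g)^*u}\dd g=\ip{u}{E(\omega_n)u},
\end{equation}
where
\begin{equation*}
\omega_n(\dot a)=\frac1{|S_n|}\int_{S_n}\omega(\pi(as))\dd s.
\end{equation*}
The compact sets $S_n$ decrease to $H$, so $\omega_n\to\omega$ pointwise and boundedly. We use eq.~(\ref{eq:avg}) twice.

\medskip
\emph{First take $\omega=1$.} The right hand side is $\|u\|^2$. Hence $A_n\ne0$, and every vector $w=A_n^{1/2}\xi$ with $\|\xi\|=1$ satisfies
\begin{equation*}
\int_G|\ip{U(g)w}{u}|^2\dd g\le\int_G\|A_n^{1/2}U(g)^*u\|^2\dd g=\|u\|^2.
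\end{equation*}
Choosing $u=w\ne0$, we see that $U$ is square-integrable. By Proposition \ref{prop:DM}, each such $w$ lies in $\ran C$, with $\|C^{-1}w\|\le1$. For $v\in\dom C$ we get
\begin{equation*}
\big|\big\langle\xi,A_n^{1/2}v\big\rangle\big|=\big|\big\langle C^{-1}w,Cv\big\rangle\big|\le\|Cv\|,
\end{equation*}
and so $\ip{v}{A_nv}\le\|Cv\|^2$. Thus there is a unique operator $0\le T_n\le I$ with
\begin{equation*}
\ip{v}{A_nv}=\ip{Cv}{T_nCv}=Q_{T_n}[v]\qquad\forall v\in\dom C.
\end{equation*}
It commutes with $U(H)$, because $A_n$ and $C$ do. By weak compactness of the unit ball, a subsequence of $(T_n)$ converges in the weak operator topology. Its limit $T$ satisfies $0\le T\le I$ and commutes with $U(H)$.

\medskip
\emph{Now take $\omega\ge0$ in $C_c(G/H)$ and $u\in\dom C$.} The function $\omega\circ\pi$ has compact support, so the bound in Lemma \ref{lem:trace} allows dominated convergence in eq.~(\ref{eq:avg}) along the subsequence. The result is
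\begin{equation*}
\int_G\omega(\dot g)\,Q_T[U(g)^*u]\dd g=\ip{u}{E(\omega)u}.
\end{equation*}
As $\omega$ is arbitrary, $Q_T$ generates $E$. Finally, $E(G/H)=I$ and eq.~(\ref{eq:trace}) give $\tr T=1$. Hence $E=E_T$.
\end{proof}

\begin{remark}\label{rem:limit}
Every weak limit point of $(T_n)$ generates $E$ in the above sense, and $E_T$ determines $T$. So the whole sequence $(T_n)$ converges weakly to $T$.
\end{remark}

\subsection{An example: phase space observables}

Let $G=\mathbb R^2$ act on $L^2(\mathbb R)$ by the Weyl operators, with $H=\{0\}$ and Haar measure $\mathrm{d}q\,\mathrm{d}p/2\pi$. Then $C=I$, so $T_n=A_n$. By Remark \ref{rem:limit}, the operator $T$ attached to a covariant phase space observable $E$ is the weak limit of $2r^{-2}E(D_r)$ as $r\to0$, where $D_r$ is the closed disc of radius $r$ about the origin.

\section{Conclusions}

Theorems \ref{th:ab} and \ref{th:irr} are the statements of \cite{T}, with no added hypothesis. Our contribution lies in the proofs.

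In the abelian case, the argument of \cite{CDTa,T} needs the generalised imprimitivity theorem, a unitary transform diagonalising the induced representation, a comparison between $\nu$ and the spectral measure of the inducing representation, and the structure theorem for operators commuting with a diagonal representation. None of these appears above. The necessity of the existence criterion follows from the continuity of $V$ at the trivial character. The fields $W_k$ come from Fourier inversion, a cyclic decomposition and the Riesz lemma.

In the irreducible case, the only representation theoretic input is Proposition \ref{prop:DM}, which is needed to state the result. The imprimitivity theorem and the lifting from $G/H$ to $G$ used in \cite{T} are replaced by eq.~(\ref{eq:avg}) and weak compactness. The same two ingredients replace the vector measure theory used in \cite{K}.

\end{document}
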